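# A short proof of the Herzog–Hibi–Ohsugi criterion for componentwise linear powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herzog, Hibi and Ohsugi proved that all powers of a graded ideal are componentwise linear if and only if a generic basis of the linear forms is a $d$-sequence on the Rees algebra. We deduce both directions from one lemma on hyperplane sections, together with generic freeness. The proof uses neither approximation complexes nor linear parts of resolutions. It also determines exactly which bases are $d$-sequences.

## 1. Introduction

Let $K$ be a field, let $S=K[x_1,\dots,x_n]$ be standard graded, and let $\mathfrak m=(x_1,\dots,x_n)$. For a finitely generated graded $S$-module $M$, let $M_{\langle j\rangle}$ be the submodule generated by $M_j$. The module $M$ is *componentwise linear* if every $M_{\langle j\rangle}$ has a linear resolution, that is, if
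$$\operatorname{reg}M_{\langle j\rangle}\le j\qquad\text{for all } j\in\mathbb Z .$$
Here $\operatorname{reg}$ is Castelnuovo–Mumford regularity, and $\operatorname{reg}0=-\infty$.

A basis $\mathbf z=z_1,\dots,z_n$ of $S_1$ is a *$d$-sequence* on an $S$-module $X$ if
$$\big((z_1,\dots,z_{i-1})X:_X z_i\big)\cap\mathfrak mX=(z_1,\dots,z_{i-1})X\qquad(1\le i\le n).$$
Write $X^{(i)}=X/(z_1,\dots,z_i)X$. The condition then says that multiplication by $z_i$ is injective on $\mathfrak mX^{(i-1)}$ for each $i$.

We give a new proof of the main theorem of [HHO].

**Theorem A** ([HHO, Theorem 1.4]). *Let $K$ be infinite, let $I\subseteq S$ be a graded ideal, and let $R(I)=\bigoplus_{k\ge0}I^kt^k$ be its Rees algebra.*

1. *If some basis of $S_1$ is a $d$-sequence on $R(I)$, then all powers of $I$ are componentwise linear.*
2. *If all powers of $I$ are componentwise linear, then every basis in some nonempty Zariski open set of bases of $S_1$ is a $d$-sequence on $R(I)$.*

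### Previous work

The proof in [HHO] is the only proof of the full theorem that I know. It combines four results:

- the theorem of Römer [R1, Theorem 3.2.8] and Yanagawa [Y, Proposition 4.9] that a module is componentwise linear exactly when the linear part of its minimal resolution is acyclic;
- the identification of that linear part with an approximation complex, due to Herzog, Simis and Vasconcelos [HSV, Theorem 5.1];
- their characterization of acyclic approximation complexes by $d$-sequences [HSV, Theorem 4.1], including a construction taken from its proof;
- a finiteness theorem for associated primes, applied to quotients of the modules $\operatorname{gr}_{\mathfrak m}(I^k)$.

Römer [R2, Proposition 3.1], following Trung [T], used almost regular sequences to prove a related criterion for standard bigraded algebras. It applies to Rees algebras of ideals generated in one degree. Our use of almost regular sequences follows these papers and [AH].

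Hyperplane sections also appear in the work of Harima and Watanabe [HW], who show that componentwise linear ideals are the completely $\mathfrak m$-full ideals, and in Isogawa's extension of their theorem to syzygy modules [I]. These are different criteria, and they concern one ideal or module at a time. Herzog, Hibi and Moradi [HHM] give a sufficient Gröbner basis condition for componentwise linear powers. They arrange the products of generators by degree, as we do in Section 4. See [HV] for a survey.

### What is new

The contribution is the proof. The three structure theorems above are replaced by Lemma 1, which rests on the identity $(zM)_{j+1}=zM_j$. The only results imported are two textbook formulas for regularity, whose proofs we recall, and generic freeness.

The argument also gives the following exact description of $d$-sequences. Almost regular sequences are defined in Section 2.

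**Theorem B.** *Let $K$ be any field and $M$ a finitely generated graded $S$-module. A basis $\mathbf z$ of $S_1$ is a $d$-sequence on $M$ if and only if $M$ is componentwise linear and $\mathbf z$ is almost regular on $M/M_{\langle j\rangle}$ for every $j\in\mathbb Z$.*

In [HHO] the generic forms are chosen one after another. Here a single open set of bases is obtained directly.

## 2. Standard facts

For a graded module $X$, put $\operatorname{end}X=\sup\{d:X_d\ne0\}$. Let $X$ be finitely generated and graded, and let $z\in S_1$.

**(R1)** If $E\subseteq X$ is a graded submodule of finite length, then $\operatorname{reg}X=\max\{\operatorname{end}E,\ \operatorname{reg}X/E\}$.

**(R2)** If $0:_Xz$ has finite length, then $\operatorname{reg}X=\max\{\operatorname{end}(0:_Xz),\ \operatorname{reg}X/zX\}$.

These are [E, Corollary 20.19 and Proposition 20.20]. To recall why they hold, write $H^p=H^p_{\mathfrak m}$ and $a_p(X)=\operatorname{end}H^p(X)$, so that $\operatorname{reg}X=\max_p\{a_p(X)+p\}$. Formula (R1) holds because $H^0(X/E)=H^0(X)/E$ and the higher cohomology is unchanged. For (R2), note that $z$ kills the top degree of each $H^p(X)$. Hence $a_0(X)=\operatorname{end}(0:_Xz)$, and the exact sequences
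$$H^p(X)\to H^p(X/zX)\to H^{p+1}(X)(-1)\xrightarrow{\,z\,}H^{p+1}(X)\qquad(p\ge0)$$
give $a_{p+1}(X)+1\le a_p(X/zX)\le\max\{a_p(X),\,a_{p+1}(X)+1\}$. Formula (R2) follows.

**Generic freeness** [E, Theorem 14.4]. If $P$ is a Noetherian domain and $C$ is a finitely generated $P$-algebra, then $C[1/g]$ is a free $P[1/g]$-module for some nonzero $g\in P$.

**Almost regular sequences.** A linear form $z$ is *almost regular* on an arbitrary $S$-module $X$ if it is injective on $X[1/x_l]$ for $l=1,\dots,n$. For finitely generated graded $X$, this means that $0:_Xz$ has finite length. A sequence $\mathbf z$ is *almost regular* on $X$ if each $z_i$ is almost regular on $X^{(i-1)}$.

This property of $\mathbf z$ depends only on the localizations $X[1/x_l]$, and it passes to direct summands. It also passes from the two ends of a short exact sequence to the middle. Indeed, after inverting $x_l$, the snake lemma shows that $z_1$ is injective on the middle term and that the sequence stays exact modulo $z_1$. One then repeats with $z_2$, and so on.

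## 3. One hyperplane section

**Lemma 1.** *Let $M$ be a finitely generated graded $S$-module, let $z\in S_1$, and put $\overline M=M/zM$. The following are equivalent.*

(a) *$\overline M$ is componentwise linear, and $z$ is injective on $\mathfrak mM$.*

(b) *$M$ is componentwise linear, and $z$ is almost regular on $M/M_{\langle j\rangle}$ for every $j\in\mathbb Z$.*

*Proof.* Fix $j$ and put
$$N=M_{\langle j\rangle},\qquad A=0:_Nz,\qquad E=(N\cap zM)/zN .$$
Since $(zM)_{j+1}=zM_j=zN_j$, we have $E_{j+1}=0$. There are exact sequences
$$0\to E\to N/zN\to\overline M_{\langle j\rangle}\to0, \tag{1}$$
$$(0:_Mz)\to(0:_{M/N}z)\xrightarrow{\,z\,}E(1)\to0. \tag{2}$$
Whenever $A$ and $E$ have finite length, (R2), (R1) and (1) give
$$\operatorname{reg}N=\max\{\operatorname{end}A,\ \operatorname{end}E,\ \operatorname{reg}\overline M_{\langle j\rangle}\}. \tag{3}$$

(a) ⇒ (b). In degrees greater than $j$, the module $N$ lies in $\mathfrak mM$. Hence $\operatorname{end}A\le j$. Sequence (1) gives an exact sequence
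$$\operatorname{Tor}^S_1(\overline M_{\langle j\rangle},K)\to E/\mathfrak mE\to N/\mathfrak mN .$$
As $\operatorname{reg}\overline M_{\langle j\rangle}\le j$, it shows that $E$ is generated in degrees at most $j+1$. But $E_{j+1}=0$, so $\operatorname{end}E\le j$. Thus (3) applies and gives $\operatorname{reg}N\le j$. Finally, $0:_Mz$ embeds in $M/\mathfrak mM$, so $0:_{M/N}z$ has finite length by (2).

(b) ⇒ (a). Since $M_{\langle r\rangle}=0$ for $r\ll0$, the form $z$ is almost regular on $M$ itself. So $A$ has finite length, and by (2) so does $E$. Now (3) gives $\operatorname{reg}\overline M_{\langle j\rangle}\le j$ and $A_{j+1}=0$. The latter says that $z$ is injective on $N_{j+1}=S_1M_j=(\mathfrak mM)_{j+1}$. As $j$ is arbitrary, (a) follows. ∎

*Proof of Theorem B.* For all $i$ and $j$ we have
$$(M/M_{\langle j\rangle})^{(i)}=M^{(i)}/(M^{(i)})_{\langle j\rangle}.$$
So Lemma 1, applied to $M^{(i-1)}$ and $z_i$, says that the following are equivalent:

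- (a$_i$) $M^{(i)}$ is componentwise linear, and $z_i$ is injective on $\mathfrak mM^{(i-1)}$.
- (b$_i$) $M^{(i-1)}$ is componentwise linear, and $z_i$ is almost regular on $(M/M_{\langle j\rangle})^{(i-1)}$ for every $j$.

Suppose that $\mathbf z$ is a $d$-sequence on $M$. The module $M^{(n)}=M/\mathfrak mM$ is a direct sum of shifts of $K$, so it is componentwise linear. Applying (a$_i$) ⇒ (b$_i$) for $i=n,\dots,1$ proves "only if". Applying (b$_i$) ⇒ (a$_i$) for $i=1,\dots,n$ proves "if". ∎

## 4. All powers at once

We need the familiar fact that generic linear forms are almost regular, in the following form.

**Lemma 2.** *Let $K$ be infinite and let $G$ be a finitely generated $S$-algebra. Then every basis in some nonempty Zariski open set of bases of $S_1$ is almost regular on $G$.*

*Proof.* Let $P=K[u_{il}:1\le i,l\le n]$ be a polynomial ring, and put
$$Z_i=\sum_l u_{il}x_l,\qquad C_i=(G\otimes_KP)/(Z_1,\dots,Z_i).$$
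Once $x_l$ is inverted, replacing $u_{1l},\dots,u_{nl}$ by $Z_1,\dots,Z_n$ is an invertible change of variables over $G[1/x_l]$. Hence, for all $i$ and $l$, the sequence
$$0\to C_{i-1}[1/x_l]\xrightarrow{\,Z_i\,}C_{i-1}[1/x_l]\to C_i[1/x_l]\to0 \tag{4}$$
is exact.

By generic freeness there is a nonzero $g\in P$ such that every $C_i[1/g]$ is free over $P[1/g]$. We may take $g$ divisible by $\det(u_{il})$. After inverting $g$, the last term of (4) is a localization of $C_i[1/g]$, so it is flat over $P[1/g]$. Therefore (4) stays exact when $(u_{il})$ is specialized to any $a\in K^{n\times n}$ with $g(a)\neq0$. This says that the basis $z_i=\sum_l a_{il}x_l$ is almost regular on $G$. Such $a$ exist because $K$ is infinite. ∎

*Proof of Theorem A.* As an $S$-module, $R(I)$ is the direct sum of the $I^k$. So a basis is a $d$-sequence on $R(I)$ if and only if it is one on every $I^k$. Part 1 now follows from Theorem B.

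For part 2, by Theorem B it suffices to find a nonempty open set of bases that are almost regular on $I^k/(I^k)_{\langle j\rangle}$ for all $k$ and $j$.

Let $f_1,\dots,f_m$ be homogeneous generators of $I$, and give $t$ degree $0$. Let $F_j\subseteq R(I)$ be the $S$-submodule generated by those monomials in $f_1t,\dots,f_mt$ whose degree in this grading is at most $j$. Then $F_iF_j\subseteq F_{i+j}$, and
$$G=\bigoplus_{j\ge0}F_j/F_{j-1}$$
is generated as an $S$-algebra by the classes of $f_1t,\dots,f_mt$. Let $\mathbf z$ lie in the open set that Lemma 2 gives for $G$.

Write $F_j=\bigoplus_kF_{k,j}t^k$. For fixed $k$, the ideals $F_{k,j}$ increase from $0$ to $I^k$ in finitely many steps, and each quotient $F_{k,j}/F_{k,j-1}$ is an $S$-module direct summand of $G$. So $\mathbf z$ is almost regular on these quotients, and hence on their iterated extensions $I^k/F_{k,j}$.

The ideals $F_{k,j}$ and $(I^k)_{\langle j\rangle}$ are both generated in degrees at most $j$, and both have degree $j$ part $(I^k)_j$. So they agree in all degrees at least $j$, and they become equal when any $x_l$ is inverted. Thus $\mathbf z$ is almost regular on $I^k/(I^k)_{\langle j\rangle}$. ∎

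## 5. Remarks

**Successive generic choices.** Theorem A includes the form of genericity used in the proof in [HHO]. Choose $z_1,z_2,\dots$ in turn so that the polynomial $g$ of Lemma 2 stays nonzero when their coefficients are substituted. Each step is a nonempty open condition on $S_1$.

**Other families of ideals.** The same proof applies to any finitely generated $S$-subalgebra $\bigoplus_{\mathbf k\in\mathbb N^r}I_{\mathbf k}t^{\mathbf k}$ of $S[t_1,\dots,t_r]$ in which the $I_{\mathbf k}$ are graded ideals. One uses homogeneous algebra generators in place of the $f_it$. So the criterion also holds for products $I_1^{k_1}\cdots I_r^{k_r}$, and for symbolic powers when the symbolic Rees algebra is finitely generated.

**The quotients in Theorem B are needed.** Let $I=(x,y^2)\subset S=K[x,y]$, so that $R(I)\cong S[T_1,T_2]/(y^2T_1-xT_2)$. The form $y$ is injective on $R(I)$, and $x$ is injective on the ideal $(x)$ of $R(I)/yR(I)\cong K[x,T_1,T_2]/(xT_2)$. Hence $y,x$ is a $d$-sequence, and all powers of $I$ are componentwise linear. The basis $x,y$ is almost regular on every $I^k$, because $S/I^k$ has finite length. Yet it is not a $d$-sequence on $I$, because $x$ kills $I/I_{\langle1\rangle}$, which has infinite length.
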